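\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Binom}{\mathrm{Binom}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator*{\argmin}{argmin}

\title{The sharp minimax risk of extrapolating a population profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
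An urn holds at most $k$ colored balls, and each ball is revealed independently with probability $p$. The task is to estimate the profile of the urn, that is, the empirical distribution of the sizes of its color classes. Jana, Polyanskiy and Wu showed that for fixed $p$ the minimax risk in total variation has order $1/\log k$. We prove that for all $k$ and $p$ it is within absolute constant factors of $(1-p)/(1+\lambda)$, where $\lambda=p\log(1+k(1-p)^2)$, and that it equals $(2+o(1))(1-p)/\lambda$ whenever $\lambda\to\infty$. Both statements, including the constant $2$, also hold for the larger Wasserstein loss. We further determine the order of the $\ell_q$ risk for every $q\in(1,\infty]$ and all $k,p$. This settles the two open problems posed by those authors. The proofs use the Laguerre transform, in which binomial sampling acts by exponential damping, and a lattice analogue of Bohr's inequality.
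\end{abstract}

\section{Introduction}

An urn is a vector $\theta=(\theta_1,\dots,\theta_k)\in\Z_+^k$ with $\sum_j\theta_j\le k$, where $\theta_j$ counts the balls of color $j$. Under Bernoulli sampling with probability $p\in(0,1)$ we see independent counts $X_j\sim\Binom(\theta_j,p)$. From $X=(X_1,\dots,X_k)$ we want to recover the \emph{profile}
\[
\pi_m=\frac1k\,\#\{j:\theta_j=m\},\qquad m\ge0 .
\]
It lies in the set $\Pi_k$ of distributions on $\{0,\dots,k\}$ with mean at most one, and it determines every property of the urn that does not depend on the names of the colors.

We measure the error by $\|\hat\pi-\pi\|_{\TV}=\frac12\|\hat\pi-\pi\|_1$ and by the Wasserstein distance
\[
W_1(\hat\pi,\pi)=\sum_{i\ge0}\Big|\sum_{m>i}(\hat\pi_m-\pi_m)\Big| .
\]
For the profiles of two urns, $W_1$ is the $\ell_1$ distance between the sorted vectors $\theta/k$. The minimax risks are
\[
R(k,p)=\inf_{\hat\pi}\sup_\theta\E\|\hat\pi-\pi\|_{\TV},\qquad
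R_{W_1}(k,p)=\inf_{\hat\pi}\sup_\theta\E\,W_1(\hat\pi,\pi).
\]
Estimators may be randomized. In $R$ the estimate can be any real sequence, while in $R_{W_1}$ it must be a probability distribution on $\Z_+$. For such distributions $W_1$ dominates total variation, so $R\le R_{W_1}$. The total variation risk of probability-valued estimators lies between the two.

Write $\bar p=1-p$. Logarithms are natural. Jana, Polyanskiy and Wu \cite[Theorem 1]{JPW} proved that
\begin{equation}\label{eq:jpw}
\min\Big\{\frac{\bar p}{p},\sqrt{\log k}\Big\}\frac{c}{\log k}\le R(k,p)\le\min\Big\{\frac{C}{p\log k},1\Big\},
\end{equation}
where the lower bound assumes that $\bar p\log k$ exceeds an absolute constant. The two sides have different orders when $p\ll(\log k)^{-1/2}$ and when $p\to1$. The following theorem closes both gaps, removes the assumption and identifies the constant.

\begin{theorem}\label{thm:main}
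Let $\lambda=p\log(1+k\bar p^2)$.
\begin{enumerate}
\item[(1)] There are absolute constants $c,C>0$ such that for all $k\ge1$ and $p\in(0,1)$,
\[
\frac{c\,\bar p}{1+\lambda}\le R(k,p)\le R_{W_1}(k,p)\le\frac{C\,\bar p}{1+\lambda}.
\]
\item[(2)] Along any sequence of pairs $(k,p)$ with $\lambda\to\infty$, both $R(k,p)$ and $R_{W_1}(k,p)$ equal
\[
(2+o(1))\,\frac{\bar p}{\lambda}.
\]
\item[(3)] If $k\to\infty$ and $k\bar p^2\to0$, both risks equal $(1+o(1))\,\bar p$.
\end{enumerate}
\end{theorem}

For fixed $p$, and throughout the sublinear regime $1/\log k\ll p\ll1$, part (2) reads
\[
R(k,p)\sim R_{W_1}(k,p)\sim\frac{2(1-p)}{p\log k}.
\]
The order of $R_{W_1}$ for fixed $p$ was an open problem in \cite[Appendix A.2]{JPW}, where it was placed between $1/\log k$ and $1/\sqrt{\log k}$.

When almost all of the urn is observed, there is a transition at $\bar p\asymp k^{-1/2}$. The profile of the sample itself has risk at most $\bar p$. If $o(\sqrt k)$ balls are missing on average, this naive estimator is asymptotically minimax. If many more than $\sqrt k$ are missing, it can be improved by a factor of order $\log(k\bar p^2)$.

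The other open problem in \cite{JPW} concerns $R_q(k,p)=\inf_{\hat\pi}\sup_\theta\E\|\hat\pi-\pi\|_q$. For fixed $p$ the known bounds were $(\log k)^{-2+1/q}\lesssim R_q\lesssim(\log k)^{-1}$.

\begin{theorem}\label{thm:lq}
For each $q\in(1,\infty]$ there is a constant $C_q$ such that for all $k\ge1$ and $p\in(0,1)$,
\[
\frac{c\,\bar p}{1+p\log(1+k\bar p)}\le R_\infty(k,p)\le R_q(k,p)\le\frac{C_q\,\bar p}{1+p\log(1+k\bar p)},
\]
where $c>0$ is absolute.
\end{theorem}

So for fixed $p$ all of these losses have the rate $1/\log k$. They separate near $\bar p=k^{-1/2}$, because the logarithm in Theorem~\ref{thm:lq} contains $k\bar p$ in place of $k\bar p^2$.

\subsection{Related work}

The closest work is \cite{JPW}, which introduced the problem. Its upper bound analyzes a minimum distance estimator in the sense of Wolfowitz \cite{Wol} by Hadamard's three-lines theorem, following \cite{PSW}. Its lower bound compares two priors whose difference is built from values of Laguerre polynomials. We take from that paper the use of minimum distance estimation and the relevance of Laguerre polynomials. A remark in its Section~3 notes that the Taylor coefficients of the extremal functions jump in size at a critical index. Our threshold $M_*$ below is a quantitative form of this effect.

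Estimating the single coordinate $\pi_0$ is the distinct elements problem \cite{WY}. For fixed $p$, Polyanskiy and Wu \cite{PW} found its rate to be $k^{-\frac12\min\{p/\bar p,1\}}$ up to logarithmic factors. As in their work, we generate hard urns from product priors. To reach all values of $p$ we use Assouad's method \cite{Tsy} in place of a comparison of two priors.

For a general distribution on $k$ symbols, the sorted probabilities can be learned from $\Theta(k)$ samples with $\ell_1$ error of order $1/\sqrt{\log k}$, and no better \cite{VV,HJW}. Theorem~\ref{thm:main} shows that for an urn, whose frequencies are multiples of $1/k$, the rate is the square of this.

Our analytic tools have classical sources. Lemma~\ref{lem:diag} is a form of the multiplication theorem for Laguerre polynomials. In quantum optics it corresponds to the fact that photon loss acts on the Wigner function by a rescaling and a Gaussian convolution; see \cite{BGA} for a statistical use. Lemma~\ref{lem:local} is a standard moment argument for Jacobi matrices with slowly varying entries; compare \cite{KV}. Lemma~\ref{lem:bohr} is a lattice analogue of Bohr's inequality \cite{Bohr}. We derive it from an inequality of Duffin and Schaeffer \cite{DS}, by the cosine comparison familiar from M.~Riesz's lemma.

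\medskip
Section~\ref{sec:md} sets up the estimator and the Laguerre transform, and reduces Theorem~\ref{thm:main} to two asymptotic bounds. These are proved in Sections~\ref{sec:ub} and~\ref{sec:lb}. Appendix~\ref{app:disc} compares the regimes and lists open problems, Appendix~\ref{app:lq} proves Theorem~\ref{thm:lq}, and Appendix~\ref{app:lemmas} contains the deferred proofs of lemmas.

\section{Minimum distance estimation and the Laguerre transform}\label{sec:md}

Sequences on $\Z_+$ are extended by zero to $\Z$ when convenient, and $e_m$ is the $m$th unit sequence. Let $P_{mx}=\binom mx p^x\bar p^{\,m-x}$ be the sampling kernel, which acts on the right of sequences. Put $\sigma=\bar p/p$. Define the tail sums and the steps by
\[
(Sa)_i=\sum_{m>i}a_m\quad(i\ge0),\qquad H_m=Se_m=e_0+\dots+e_{m-1}.
\]
Then $W_1(\pi',\pi)=\|S\pi'-S\pi\|_1$. Conditioning on the trial at which the $(x+1)$th success occurs gives $\PP[\Binom(m,p)>x]=p\sum_{i<m}P_{ix}$. Hence, for finitely supported $a$,
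\begin{equation}\label{eq:commute}
S(aP)=p\,(Sa)P .
\end{equation}

Let $\hat\nu=\frac1k\sum_je_{X_j}$ be the profile of the sample. Its mean is $\pi P$. We have
\begin{equation}\label{eq:noise}
\E\,W_1(\hat\nu,\pi)\le\bar p,\qquad \E\|S\hat\nu-S(\pi P)\|_2^2\le\frac{p\bar p}{k}.
\end{equation}
The first bound follows from $W_1(\hat\nu,\pi)\le\frac1k\sum_j(\theta_j-X_j)$. For the second, the indicators $\one\{X_j>x\}$, $x\ge0$, are nonnegatively correlated and add up to $X_j$. So their variances add up to at most $\Var X_j=p\bar p\,\theta_j$.

Our preliminary estimator matches distribution functions in $\ell_2$:
\begin{equation}\label{eq:md}
\tilde\pi\in\argmin_{\pi'\in\Pi_k}\|S(\pi'P)-S\hat\nu\|_2 .
\end{equation}
By \eqref{eq:noise} and the triangle inequality, its error $\Delta=\tilde\pi-\pi$ satisfies
\begin{equation}\label{eq:mderr}
\E\|S(\Delta P)\|_2\le2\sqrt{p\bar p/k},\qquad\sum_mm|\Delta_m|\le2 .
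\end{equation}

To use \eqref{eq:mderr} we pass to the Laguerre functions
\[
\phi_m(u)=e^{-u/2}L_m(u),\qquad L_m(u)=\sum_j\binom mj\frac{(-u)^j}{j!}.
\]
We need the following facts \cite[Sections 5.1, 5.7 and 7.21]{Sze}. The $\phi_m$ form an orthonormal basis of $L^2(0,\infty)$, they satisfy $|\phi_m|\le\phi_m(0)=1$, and
\begin{align}
u\phi_m&=-(m+1)\phi_{m+1}+(2m+1)\phi_m-m\phi_{m-1},\label{eq:rec}\\
(\phi_{m-1}-\phi_m)'&=\tfrac12(\phi_{m-1}+\phi_m),\label{eq:der}\\
\cA\phi_m&=m\phi_m,\qquad\text{where }\ \cA F=-(uF')'+\big(\tfrac u4-\tfrac12\big)F.\label{eq:ode}
\end{align}
The \emph{Laguerre transform} $\cL a=\sum_ma_m\phi_m$ is an isometry from $\ell_2(\Z_+)$ onto $L^2(0,\infty)$. Let $J$ be the tridiagonal matrix given by \eqref{eq:rec}, so that $\cL(Ja)=u\,\cL a$ for finitely supported $a$. For a bounded function $g$ on $[0,\infty)$, define $g(J)a=\cL^{-1}(g\,\cL a)$.

\begin{lemma}\label{lem:diag}
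For every real $a\in\ell_1(\Z_+)$,
\[
\|aP\|_2^2=\frac1p\int_0^\infty e^{-\sigma u}\,(\cL a)(u)^2\,du .
\]
\end{lemma}

\begin{proof}
Since $\sum_xP_{mx}\binom xj=p^j\binom mj$, we have $\sum_xP_{mx}L_x(u)=L_m(pu)$. Therefore $\cL(aP)(u)=e^{-\bar pu/2}(\cL a)(pu)$. Take $L^2$ norms and change variables.
\end{proof}

Far from the origin, the Laguerre transform behaves locally like the Fourier transform $\cF a(\omega)=\sum_ja_je^{\ii j\omega}$. The next lemma makes this precise. It is proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:local}
Let $g$ be bounded and continuous on $[0,\infty)$, and fix $j,j'\in\Z$. If $M\to\infty$ and $m/M\to s\in(0,\infty)$, then
\[
\big\langle e_{m+j},\,g\big(\tfrac J{4M}\big)e_{m+j'}\big\rangle\to\frac1{2\pi}\int_0^{2\pi}g\big(s\sin^2\tfrac\omega2\big)\,e^{\ii(j'-j)\omega}\,d\omega .
\]
\end{lemma}

The relevant scale is
\[
M_*=\frac{\Lambda}{4\sigma}=\frac{\lambda}{4\bar p},\qquad\text{where }\ \Lambda=\log(1+k\bar p^2).
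\]
Informally, a pattern located near $m$ and oscillating with frequency $\omega$ has its transform near $u=4m\sin^2(\omega/2)$. By Lemma~\ref{lem:diag}, sampling damps it below the noise level once $u>4M_*$. So the profile can be learned below $M_*$, while just above $M_*$ even and odd class sizes cannot be told apart. The mean constraint allows mass $1/M_*$ there, and half of it is lost.

When $\lambda\ge1$ we will repeatedly use
\begin{equation}\label{eq:scales}
\lambda\le\Lambda,\qquad 1/p\le\Lambda,\qquad \tfrac12e^\Lambda\le k\bar p^2\le e^\Lambda,\qquad M_*\ge\lambda/4 .
\end{equation}

\begin{proposition}\label{prop:main}
Along any sequence of pairs $(k,p)$ with $\lambda\to\infty$,
\begin{enumerate}
\item[(a)] $\limsup\, 2M_*R_{W_1}(k,p)\le1$;
\item[(b)] $\liminf\, 2M_*R(k,p)\ge1$.
\end{enumerate}
\end{proposition}

For bounded $\lambda$ we also need an elementary lower bound, proved in Appendix~\ref{app:lemmas}.

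\begin{lemma}\label{lem:small}
If the integers $W\ge2$ and $B\ge1$ satisfy $\sum_{b=1}^B(bW-1)\le k$, then
\[
R(k,p)\ge\frac{B^2(W-1)}{2k}\cdot\frac{\bar p\,p^{BW}}{1+BW\bar p}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (2) is Proposition~\ref{prop:main}. It yields an absolute $\lambda_0\ge1$ such that $\bar p/\lambda\le R\le R_{W_1}\le3\bar p/\lambda$ whenever $\lambda\ge\lambda_0$.

By \eqref{eq:noise}, $R_{W_1}\le\bar p$ always. So for part (1) it remains to show that $R\gtrsim\bar p$ when $\lambda<\lambda_0$. If $p\ge1/2$, then $k\bar p^2\le e^{2\lambda_0}$ and $p\ge e^{-2\bar p}$, and Lemma~\ref{lem:small} with $W=2$ and $B=\lfloor\sqrt k\rfloor$ gives the claim. If $p<1/2$, increase $p$ until either $\lambda=\lambda_0$ or $p=1/2$. At that point the risk is at least an absolute constant, by the cases already treated. The risk is nonincreasing in $p$, since a sample can be thinned further. So the same bound holds at the original $p$.

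For part (3), fix $W$ and take the largest $B$ allowed in Lemma~\ref{lem:small}. Then $B^2\sim2k/W$ and $BW\bar p\to0$, so $R\ge(1-1/W-o(1))\bar p$. Let $W\to\infty$.
\end{proof}

\section{Upper bound on $R_{W_1}$ by spectral truncation}\label{sec:ub}

Fix $\eps\in(0,\frac12]$. In this section and the next, implied constants may depend on $\eps$. Fix a smooth $\psi:[0,\infty)\to[0,1]$ that is zero on $[0,1+\eps]$ and one on $[1+2\eps,\infty)$. For $M\ge1$ and finitely supported $\Delta$, we split
\begin{equation}\label{eq:split}
S\Delta=r+\sum_{m\ge1}\Delta_mw_m,\qquad r=(1-\psi)\big(\tfrac J{4M}\big)S\Delta,\qquad w_m=\psi\big(\tfrac J{4M}\big)H_m .
\end{equation}
The transform of $r$ vanishes for $u\ge4(1+2\eps)M$. So Lemma~\ref{lem:diag} and \eqref{eq:commute} give
\begin{equation}\label{eq:low}
\|r\|_2\le p^{-1/2}e^{2(1+2\eps)\sigma M}\,\|S(\Delta P)\|_2 .
\end{equation}

To bound the sequences $w_m$ we use two identities. The first is the product rule
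\begin{equation}\label{eq:product}
(\cA-m)(gF)=g\,(\cA-m)F-(ug')'F-2ug'F' .
\end{equation}
For the second, let $F=\cL a$ be smooth, zero near the origin, and exponentially decaying together with all its derivatives. Integration by parts and \eqref{eq:ode} give
\begin{equation}\label{eq:moments}
\sum_i(i-m)^{2n}a_i^2=\|(\cA-m)^nF\|_2^2,\qquad n\ge0 .
\end{equation}

\begin{lemma}\label{lem:step}
For all $M\ge1$ and integers $m\ge1$,
\begin{equation}\label{eq:step}
\|w_m\|_1\le C_\eps\min\big\{(m/M)^{3/2},(m/M)^{3/4}\big\}\le C_\eps\, m/M.
\end{equation}
If $M\to\infty$ and $m/M\to s\in(0,\infty)$, then the shifted sequence $w_m(m+\cdot)$ converges in $\ell_1(\Z)$. Its limit $w^s$ satisfies $\cF w^s(\omega)=0$ whenever $s\sin^2(\omega/2)\le1+\eps$.
\end{lemma}

\begin{proof}
Put $\rho=m/M$ and $f=\phi_{m-1}-\phi_m$. Summing \eqref{eq:rec} gives $u\,\cL H_m=mf$. Hence
\[
\int u\,(\cL H_m)^2\,du=m\langle e_{m-1}-e_m,H_m\rangle=m,\qquad \|u^2\cL H_m\|_2=m\|uf\|_2\lesssim m^2 .
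\]
Since $|\cL w_m|\le|\cL H_m|\,\one\{u\ge4M\}$, we obtain
\begin{equation}\label{eq:w0}
\|w_m\|_2\lesssim\min\{\rho^{1/2},\rho^2\}.
\end{equation}

Next write $\cL w_m=mgf$ with $g(u)=\psi(\frac u{4M})/u$. Each of $g$, $ug'$ and $(ug')'$ is uniformly $O(1/M)$. Moreover $(\cA-m)f=-\phi_{m-1}$, $\|f\|_2=\sqrt2$, and $\|f'\|_2\le1$ by \eqref{eq:der}. So \eqref{eq:product} and \eqref{eq:moments} give
\begin{equation}\label{eq:w1}
\Big(\sum_i(i-m)^2w_m(i)^2\Big)^{1/2}\lesssim\rho .
\end{equation}
For $t\ge1$, apply the Cauchy--Schwarz inequality separately on $|i-m|\le t$ and on $|i-m|>t$. This gives $\|w_m\|_1\lesssim t^{1/2}\|w_m\|_2+t^{-1/2}\rho$. Take $t=1/\rho$ if $\rho\le1$, and $t=\rho^{1/2}$ otherwise. With \eqref{eq:w0}, this proves \eqref{eq:step}.

Finally, $w_m=\frac\rho4\,g_0(\frac J{4M})(e_{m-1}-e_m)$ with $g_0(x)=\psi(x)/x$. By Lemma~\ref{lem:local}, $w_m(m+\cdot)$ converges entrywise to the sequence with Fourier transform
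\[
\tfrac s4\,(e^{-\ii\omega}-1)\,g_0\big(s\sin^2\tfrac\omega2\big).
\]
By \eqref{eq:w1} the $\ell_1$ tails are uniformly small, so the convergence holds in $\ell_1$.
\end{proof}

The bounds \eqref{eq:mderr}, \eqref{eq:low} and \eqref{eq:step} already lead to the right order $1/M_*$. To get the constant, we filter out the oscillations of $\tilde\pi$ that the data do not determine. The next lemma, proved in Appendix~\ref{app:lemmas}, supplies filters with small enough bias. Let $\cR$ be the space of real sequences on $\Z$ that decay faster than every power, and let $(\nabla v)_j=v_{j-1}-v_j$.

\begin{lemma}\label{lem:bohr}
For every $s>1$ there is $v\in\cR$ such that $\|v\|_1\le(1+\eps)s/2$ and $\cF(e_0-\nabla v)(\omega)=0$ whenever $s\sin^2(\omega/2)\ge1$.
\end{lemma}

Choose $s_1\ge2$ so large that $C_\eps s^{3/4}\le\eps s$ for all $s\ge s_1-1$. At each grid point $s\in\eps\Z_+$, let $v^s$ be given by Lemma~\ref{lem:bohr} if $1<s<s_1$, and let $v^s=0$ otherwise. Extend $s\mapsto v^s$ to $[0,\infty)$ by linear interpolation. Then $\|v^s\|_1\le(1+\eps)s/2$ for all $s$, and $v^s=0$ for $s\le1/2$. Define
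\[
\kappa^s=e_0-\nabla v^s,\qquad (Ka)_i=(\kappa^{i/M}*a)_i\quad(i\ge0).
\]
Only finitely many grid points carry a nonzero $v^s$. So a single sequence in $\cR$ dominates all $|v^s|$ and $|\kappa^s|$ entrywise. In particular, $K$ is bounded on $\ell_1$ and on $\ell_2$, uniformly in $M$.

\begin{lemma}\label{lem:K}
If $M$ is large enough in terms of $\eps$, then for all $m\ge1$,
\[
\|H_m-KH_m\|_1\le(1+2\eps)\frac m{2M},\qquad\|Kw_m\|_1\le2\eps\,\frac mM .
\]
\end{lemma}

\begin{proof}
By passing to subsequences, it suffices to show that both bounds eventually hold when $M\to\infty$ and $m/M\to s\in[0,\infty]$.

Telescoping gives $(H_m-KH_m)_i=v^{i/M}_{i-m}-v^{i/M}_i$, and both terms vanish for $i\le M/2$. So the second term has $\ell_1$ norm $O(M^{-2})=o(m/M)$. If $s=0$, the same is true of the first term. If $s=\infty$, the first term has norm $O(1)=o(m/M)$. If $0<s<\infty$, its norm tends to $\|v^s\|_1\le(1+\eps)s/2$ by dominated convergence. This proves the first bound.

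For the second bound, if $s\in\{0,\infty\}$ then $\|Kw_m\|_1\lesssim\|w_m\|_1=o(m/M)$ by \eqref{eq:step}. Otherwise Lemma~\ref{lem:step} and dominated convergence give $\|Kw_m\|_1\to\|\kappa^s*w^s\|_1$. The kernel $\kappa^s$ is a convex combination of kernels $\kappa^{s'}$ at grid points with $|s'-s|\le\eps$. We treat each such $s'$ separately.

Suppose $s'<s_1$. If $\cF w^s(\omega)\ne0$, then $s\sin^2(\omega/2)>1+\eps$, so $s'\sin^2(\omega/2)>1$. This forces $s'>1$ and $\cF\kappa^{s'}(\omega)=0$. Hence $\kappa^{s'}*w^s=0$. If instead $s'\ge s_1$, then $\kappa^{s'}*w^s=w^s$, which has $\ell_1$ norm at most $C_\eps s^{3/4}\le\eps s$. Therefore $\|\kappa^s*w^s\|_1\le\eps s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}(a)]
Let
\[
M=\frac{1-\eps}{1+2\eps}M_*,\qquad T=\lceil\Lambda^2M_*\rceil .
\]
We estimate $S\pi$ by the filtered minimum distance estimate below $T$, and by the rescaled counts from $T$ on:
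\[
\hat S_i=\begin{cases}(KS\tilde\pi)_i,&0\le i<T,\\[2pt]
\frac1k\sum_j\min\{1,(X_j/p-i)_+\},&i\ge T.\end{cases}
\]
Clip the entries of $\hat S$ to $[0,1]$ and sort them in decreasing order. The result equals $S\hat\pi$ for a probability distribution $\hat\pi$, which is our estimator. Neither operation increases the $\ell_1$ distance to the nonincreasing $[0,1]$-valued sequence $S\pi$. So $W_1(\hat\pi,\pi)\le\|\hat S-S\pi\|_1$.

\emph{Indices below $T$.} Apply \eqref{eq:split} to $\Delta=\tilde\pi-\pi$:
\[
KS\tilde\pi-S\pi=Kr+\sum_{m\ge1}\Delta_mKw_m+\sum_{m\ge1}\pi_m(KH_m-H_m).
\]
By Lemma~\ref{lem:K} and the mean constraints, the two sums together have $\ell_1$ norm at most $(1+10\eps)/(2M)$. By \eqref{eq:mderr}, \eqref{eq:low} and \eqref{eq:scales},
\[
\E\|r\|_2\le2e^{(1-\eps)\Lambda/2}\sqrt{\bar p/k}\le3\bar p^{3/2}e^{-\eps\Lambda/2}.
\]
Since $\bar pM_*\le\Lambda$, it follows that
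\[
M_*\,\E\sum_{i<T}|(Kr)_i|\lesssim M_*\sqrt T\,\E\|r\|_2\lesssim\Lambda^{5/2}e^{-\eps\Lambda/2}\to0 .
\]

\emph{Indices from $T$ on.} We have $(S\pi)_i=\frac1k\sum_j\min\{1,(\theta_j-i)_+\}$. Each function $x\mapsto\min\{1,(x-i)_+\}$ is nondecreasing, and their sum over $i\ge T$ is $(x-T)_+$. Hence
\[
\sum_{i\ge T}|\hat S_i-(S\pi)_i|\le\frac1k\sum_j\big|(X_j/p-T)_+-(\theta_j-T)_+\big| .
\]
The variable $Y_j=X_j/p-\theta_j$ has mean zero and variance $\sigma\theta_j$. If $\theta_j\ge T/2$, the $j$th summand has mean at most $\sqrt{\sigma\theta_j}\le\theta_j\sqrt{2\sigma/T}$. Otherwise it is at most $(Y_j-T/2)_+\le Y_j^2/(2T)$, whose mean is $\theta_j\sigma/(2T)$. As $\sigma/T\le1/(4\Lambda M_*^2)$, the expected total is at most
\[
\sqrt{2\sigma/T}+\sigma/(2T)=o(1/M_*).
\]

All these bounds are uniform in $\theta$. Thus $\limsup2M_*R_{W_1}\le(1+10\eps)(1+2\eps)/(1-\eps)$, and we let $\eps\to0$.
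\end{proof}

\begin{remark}
If $K$ is replaced by the identity, the same proof with \eqref{eq:step} in place of Lemma~\ref{lem:K} gives risk $O(1/M_*)$. So the upper bound in Theorem~\ref{thm:main}(1) needs only the convex quadratic program \eqref{eq:md} and a sort when $\lambda$ is large, and $\hat\nu$ otherwise.
\end{remark}

\section{Lower bound on $R$}\label{sec:lb}

We first construct a perturbation of essentially bounded width that sampling damps at nearly the largest possible exponential rate.

\begin{lemma}\label{lem:packet}
Fix $\eps\in(0,\frac12]$. For every sufficiently large integer $m$ there is a real sequence $\Delta$ on $\Z_+$ such that
\[
\|\Delta\|_1=1,\qquad\sum_i\Delta_i=0,\qquad\Delta_m\ge c_\eps>0,\qquad\sum_i|i-m|^n|\Delta_i|\le C_{\eps,n}\quad(n\ge1),
\]
and, for every $p\in(0,1)$,
\begin{equation}\label{eq:damp}
\|\Delta P\|_2^2\le p^{-1}e^{-4(1-\eps)\sigma m}.
\end{equation}
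\end{lemma}

\begin{proof}
Fix a smooth $\chi\ge0$, supported in $[1-\eps,1]$ and not identically zero. Write $\phi=\phi_m$ and let
\[
F(u)=\chi\big(\tfrac u{4m}\big)\phi(u),\qquad a=\cL^{-1}F=\chi\big(\tfrac J{4m}\big)e_m .
\]
By Lemma~\ref{lem:local} with $M=m$, the entry $a_m$ tends to $\frac1{2\pi}\int_0^{2\pi}\chi(\sin^2\frac\omega2)\,d\omega>0$.

Call a function $g$, depending on $m$, \emph{admissible} if $x\mapsto g(4mx)$ is smooth, is supported in $[1-\eps,1]$, and has each derivative bounded uniformly in $m$. If $g$ is admissible, so are $g'$, $ug'$, $g/u$ and $mg/u$. Equation \eqref{eq:ode} and its derivative give
\[
(\cA-m)\phi'=\phi''-\frac\phi4=-\frac{(m+\frac12)\phi+\phi'}{u}.
\]
Together with \eqref{eq:product}, this shows that $\cA-m$ preserves the class of functions $g\phi+h\phi'$ with $g,h$ admissible.

Every function in this class has $L^2$ norm bounded uniformly in $m$. Indeed, pairing \eqref{eq:ode} with $\phi$ gives $\int u(\phi')^2\le m+\frac12$, so $\int_{2m}^\infty(\phi')^2\le1$. Since $F$ is in the class, \eqref{eq:moments} yields
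\[
|a_i|\le C'_{\eps,n}(1+|i-m|)^{-n}\qquad\text{for all }n.
\]
In particular $\sum_ia_i\phi_i$ converges uniformly, and $\sum_ia_i=F(0)=0$.

Put $\Delta=a/\|a\|_1$. The norm $\|a\|_1$ is bounded above and below, so the first four properties hold. Finally, $\cL\Delta$ vanishes below $4(1-\eps)m$ and $\|\Delta\|_2\le1$. So \eqref{eq:damp} follows from Lemma~\ref{lem:diag}.
\end{proof}

Because the width is bounded, we can place of order $M_*$ such perturbations just above $M_*$. We hide them under a small background. For $A>0$ let
\[
\gamma_A(x)=\int_0^\infty\frac{y^x}{(1+y)^{x+1}}\cdot\frac{3A^3}{(A+y)^4}\,dy,\qquad x\in\Z_+ .
\]
This mixture of geometric distributions has mean $A/2$ and second moment $2A^2+A/2$. Thinning turns the geometric distribution with mean $y$ into the one with mean $py$, so $\gamma_AP=\gamma_{pA}$. Restricting the integral to $A+x+1\le y\le2(A+x+1)$ gives $\gamma_A(x)\gtrsim A^3(A+x+1)^{-4}$. Thus for $M\ge1$,
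\begin{equation}\label{eq:bg}
(\gamma_MP)_x\gtrsim p^3M^{-1}(1+x/M)^{-4}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:main}(b)]
Fix $\eps\in(0,\frac12)$. Choose an integer $D=D(\eps)$ such that the sequences of Lemma~\ref{lem:packet} satisfy $\sum_{|i-m|\ge D}|\Delta_i|\le\eps$. Let
\[
M=\big\lceil(1-\eps)^{-3}M_*\big\rceil,\qquad B=\Big\lfloor\frac{\eps M}{2D}\Big\rfloor,\qquad\alpha=\frac1{(1+3\eps)M}.
\]
For $1\le b\le B$, let $\Delta^b$ be the sequence of Lemma~\ref{lem:packet} at $m_b=M+2Db\le(1+\eps)M$. The intervals $I_b=\{i:|i-m_b|<D\}$ are disjoint. For $\xi\in\{\pm1\}^B$ define
\[
G_\xi=(1-\alpha-\alpha\eps)e_0+\alpha\eps\,\gamma_M+\frac\alpha B\sum_{b=1}^B\big(|\Delta^b|+\xi_b\Delta^b\big).
\]
Each $|\Delta^b|\pm\Delta^b$ is a probability distribution with mean $m_b+O(1)$. So for large $\lambda$, $G_\xi$ is a probability distribution with
\begin{equation}\label{eq:G}
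\sum_ii\,G_\xi(i)\le\frac{1+2\eps}{1+3\eps},\qquad\sum_{i\ge1}(M^2+i^2)\,G_\xi(i)\lesssim M .
\end{equation}
Draw $\xi$ uniformly, and then draw $\theta_1,\dots,\theta_k$ independently from $G_\xi$.

\emph{The urn is valid and its profile is close to $G_\xi$.} By \eqref{eq:scales}, $M/\sqrt k\lesssim\Lambda e^{-\Lambda/2}\to0$. So \eqref{eq:G} and Chebyshev's inequality give
\begin{equation}\label{eq:valid}
\PP\Big[\sum_j\theta_j>k\Big]\lesssim M/k\to0 .
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{eq:G} and $\sum_{i\ge1}(M^2+i^2)^{-1}\lesssim1/M$,
\begin{equation}\label{eq:close}
\E\|\pi-G_\xi\|_1\le\max_\xi\frac2{\sqrt k}\sum_{i\ge1}\sqrt{G_\xi(i)}\lesssim\frac1{\sqrt k}=o(\alpha).
\end{equation}

\emph{No sign can be tested.} Given $\xi$, the $X_j$ are independent with law $G_\xi P$. Let $\xi$ and $\xi'$ differ only in coordinate $b$. Using $G_\xi P\ge\alpha\eps\gamma_MP$, \eqref{eq:bg} and $B\asymp M$, we get
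\[
\chi^2(G_{\xi'}P\,\|\,G_\xi P)\le\frac{4\alpha}{\eps B^2}\sum_x\frac{(\Delta^bP)_x^2}{(\gamma_MP)_x}
\lesssim\frac1{p^3M^2}\sum_x\Big(1+\frac xM\Big)^4(\Delta^bP)_x^2 .
\]
We have $(\Delta^bP)_x^2\le(|\Delta^b|P)_x$, and thinning never increases a count. So by H\"older's inequality and Lemma~\ref{lem:packet}, the last sum is at most
\[
\|\Delta^bP\|_2^{2(1-\eps)}\Big(\sum_i\Big(1+\frac iM\Big)^{4/\eps}|\Delta^b_i|\Big)^\eps
\lesssim\frac1p\,e^{-4(1-\eps)^2\sigma M}\le\frac1p\,e^{-(1+\eps)\Lambda}.
\]
By \eqref{eq:scales}, $k/M^2\lesssim e^\Lambda$ and $1/p\le\Lambda$. Therefore
\[
k\,\chi^2(G_{\xi'}P\,\|\,G_\xi P)\lesssim\Lambda^4e^{-\eps\Lambda}\to0 .
\]
Hence the laws of $X$ given $\xi$ and given $\xi'$ are at total variation distance $o(1)$, uniformly over such pairs.

\emph{Assouad's argument.} Let $\bar G$ be the average of the $G_\xi$, and put
\[
G'_\xi=\bar G+\frac\alpha B\sum_b\xi_b\Delta^b\one_{I_b}.
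\]
Then $\|G'_\xi-G_\xi\|_1\le\alpha\eps$. Flipping $\xi_b$ changes $G'_\xi$ on $I_b$ by at least $d=2\alpha(1-\eps)/B$ in $\ell_1$.

Take any estimator $\hat\pi$, extended arbitrarily to all $X\in\Z_+^k$, and let
\[
Q_b(\xi)=\min\Big\{d,\ \sum_{i\in I_b}|\hat\pi_i-G'_\xi(i)|\Big\}.
\]
If $\xi,\xi'$ differ only in coordinate $b$, then $Q_b(\xi)+Q_b(\xi')\ge d$ for every value of $\hat\pi$. By the previous step,
\[
\E\sum_bQ_b(\xi)\ge(1-o(1))\frac{Bd}2=(1-\eps-o(1))\,\alpha .
\]
On the other hand, $\sum_bQ_b(\xi)$ is at most $\|\hat\pi-\pi\|_1+\|\pi-G_\xi\|_1+\alpha\eps$, and it is also at most $2\alpha$. Use the first bound when $\sum_j\theta_j\le k$ and the second otherwise. With \eqref{eq:valid} and \eqref{eq:close}, this gives $2R\ge(1-2\eps-o(1))\alpha$. Thus
\[
\liminf2M_*R\ge\frac{(1-2\eps)(1-\eps)^3}{1+3\eps},
\]
and we let $\eps\to0$.
\end{proof}

\appendix

\section{Discussion}\label{app:disc}

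\subsection{Comparison with earlier bounds}

The table compares the orders in \eqref{eq:jpw} with the asymptotic value of $R$ and $R_{W_1}$ from Theorem~\ref{thm:main}, as $k\to\infty$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
Regime & Lower bound in \eqref{eq:jpw} & Upper bound in \eqref{eq:jpw} & Theorem~\ref{thm:main}\\\hline
$\frac1{\log k}\ll p\ll\frac1{\sqrt{\log k}}$ & $1/\sqrt{\log k}$ & $1/(p\log k)$ & $2/(p\log k)$\\
$p$ fixed & $1/\log k$ & $1/\log k$ & $2\bar p/(p\log k)$\\
$\frac1{\log k}\ll\bar p\ll1$ & $\bar p/\log k$ & $1/\log k$ & $2\bar p/\log k$\\
$\frac1{\sqrt k}\ll\bar p\ll\frac1{\log k}$ & none & $1/\log k$ & $2\bar p/\log(k\bar p^2)$\\
$\bar p\ll\frac1{\sqrt k}$ & none & $1/\log k$ & $\bar p$
\end{tabular}
\end{center}

For $p=O(1/\log k)$ the risk has constant order. As noted in \cite{JPW}, this case already follows from lower bounds for the distinct elements problem \cite{WY}.

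The gain for $\ell_\infty$ comes from localization. For fixed $p$, the perturbation in \cite{JPW} spreads mass of order $1/\log k$ over about $\log k$ coordinates. The perturbation in Lemma~\ref{lem:packet} puts a constant fraction of its mass on one coordinate.

\subsection{Open problems}

When $p\log k$ stays bounded, or when $k\bar p^2$ tends to a positive constant, Theorem~\ref{thm:main} gives only the order of the risk. We do not know the limiting constants there. Theorem~\ref{thm:lq} also gives only the order. Its constant $C_q$ must blow up as $q\downarrow1$, as the case $\bar p=k^{-1/2}$ shows, and we have not determined the rate uniformly in $q$.

\section{Proof of Theorem~\ref{thm:lq}}\label{app:lq}

Put $\Lambda'=\log(1+k\bar p)$ and $\lambda'=p\Lambda'$. For $\lambda'\ge1$ we have $\lambda'\le\Lambda'$, $1/p\le\Lambda'$ and $\frac12e^{\Lambda'}\le k\bar p\le e^{\Lambda'}$. We take $\eps=1/2$ throughout.

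\paragraph{Upper bound.}
Since $\ell_q$ norms decrease in $q$, we may assume $1<q\le2$. By \eqref{eq:noise}, $\E\|\hat\nu-\pi\|_1\le2\bar p$, which settles the case $\lambda'<16$. For $\lambda'\ge16$, let $\tilde\pi$ minimize
\[
\frac{\|\pi'-\hat\nu\|_1}{\bar p}+\frac{\|S(\pi'P)-S\hat\nu\|_2}{\sqrt{p\bar p/k}}
\]
over $\pi'\in\Pi_k$. At $\pi'=\pi$ this objective has mean at most $3$. So $\Delta=\tilde\pi-\pi$ satisfies $\E\|\Delta\|_1\le6\bar p$ and $\E\|S(\Delta P)\|_2\le6\sqrt{p\bar p/k}$.

Use \eqref{eq:split} with $M=\lambda'/(16\bar p)\ge1$. Since $\sum_i\Delta_i=0$, we have
\[
\Delta=\nabla S\Delta=\nabla r+\sum_{m\ge1}\Delta_m\nabla w_m .
\]
By \eqref{eq:step}, the sum has $\ell_1$ norm $O(1/M)=O(\bar p/\lambda')$. In particular $\E\|\nabla r\|_1\lesssim\bar p$. By \eqref{eq:low},
\[
\E\|\nabla r\|_2\lesssim e^{\Lambda'/4}\sqrt{\bar p/k}\lesssim\bar p\,e^{-\Lambda'/4}.
\]
Now use $\|a\|_q\le\|a\|_1^{2/q-1}\|a\|_2^{2-2/q}$ and H\"older's inequality for the expectation. This gives
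\[
\E\|\nabla r\|_q\lesssim\bar p\,e^{-(1-1/q)\Lambda'/2}\lesssim\frac{q}{q-1}\cdot\frac{\bar p}{\lambda'},
\]
and the upper bound follows.

\paragraph{Lower bound for large $\lambda'$.}
Let $\lambda'\to\infty$. Take $\Delta$ from Lemma~\ref{lem:packet} at $m=\lceil4\Lambda'/\sigma\rceil$. Note that $m\to\infty$ and $m/k\lesssim\Lambda'e^{-\Lambda'}\to0$. Put
\[
\alpha=\frac1{2m},\qquad G_\pm=(1-\alpha)e_0+\alpha(|\Delta|\pm\Delta).
\]
Choose a uniform sign, and draw the $\theta_j$ independently from $G_\pm$. These laws have mean $\frac12+o(1)$ and second moment $O(m)$, so $\PP[\sum_j\theta_j>k]\to0$. Also
\[
d:=G_+(m)-G_-(m)\gtrsim1/m,\qquad\E|\pi_m-G_\pm(m)|\le(mk)^{-1/2}=o(d).
\]

The second moment of the distribution $|\Delta|P$ about the point $pm$ is $O(1+p\bar pm)=O(\Lambda')$. Split $\|\Delta P\|_1$ at distance $e^{\Lambda'}$ from $pm$. Use \eqref{eq:damp} on the near part and Chebyshev's inequality on the far part:
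\[
\|\Delta P\|_1\lesssim e^{\Lambda'/2}p^{-1/2}e^{-4\Lambda'}+\Lambda'e^{-2\Lambda'}\lesssim\Lambda'e^{-2\Lambda'}.
\]
Since $k\alpha\le e^{\Lambda'}$, the two laws of $X$ are at total variation distance at most $k\alpha\|\Delta P\|_1\to0$. So every estimator satisfies
\[
\E\min\{d,|\hat\pi_m-G_\pm(m)|\}\ge(1-o(1))\,d/2 .
\]
As in Section~\ref{sec:lb}, the left side is at most the worst-case $\ell_\infty$ risk of $\hat\pi$ plus $o(d)$. Hence there is an absolute $\lambda'_0$ such that $R_\infty\gtrsim1/m\gtrsim\bar p/\lambda'$ whenever $\lambda'\ge\lambda_0'$.

\paragraph{Lower bound for $\lambda'<\lambda_0'$.}
Compare the urns $(k,0,\dots,0)$ and $(k-1,0,\dots,0)$. Their values of $\pi_k$ differ by $1/k$. Each produces $X_1=k-1$ with probability at least $p^{k-1}\min\{1,k\bar p\}$. So
\[
R_\infty\ge\frac{p^{k-1}\min\{1,k\bar p\}}{2k}.
\]
If $p\ge1/2$, then $k\bar p\le e^{2\lambda_0'}$, and this bound is of order $\bar p$. The case $p<1/2$ follows by monotonicity in $p$, as in the proof of Theorem~\ref{thm:main}. \qed

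\section{Proofs of technical lemmas}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $a$ be a finitely supported real sequence on $\Z$, and let $a^{[m]}$ be its shift by $m$, for large $m$. Let $\mu_m$ be the image of the measure $(\cL a^{[m]})(u)^2\,du$ under $u\mapsto u/(4M)$. Its $n$th moment is $\langle a^{[m]},(\frac J{4M})^na^{[m]}\rangle$.

At bounded distance from index $m$, the diagonal entries of $J/(4M)$ tend to $s/2$ and the adjacent entries tend to $-s/4$. The limit is the convolution with Fourier multiplier $s\sin^2(\omega/2)$. So the $n$th moment of $\mu_m$ tends to
\[
\frac1{2\pi}\int_0^{2\pi}\big(s\sin^2\tfrac\omega2\big)^n|\cF a(\omega)|^2\,d\omega .
\]
These are the moments of a compactly supported measure. By the method of moments, $\mu_m$ converges weakly to it. That is,
\[
\big\langle a^{[m]},g\big(\tfrac J{4M}\big)a^{[m]}\big\rangle\to\frac1{2\pi}\int_0^{2\pi}g\big(s\sin^2\tfrac\omega2\big)|\cF a(\omega)|^2\,d\omega .
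\]
Apply this to $a=e_j\pm e_{j'}$ and subtract. This gives the claim with $\cos((j'-j)\omega)$ in place of the exponential, and the sine part integrates to zero by symmetry.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
For $b\le B$, draw $\theta_b$ independently and uniformly from $I_b=\{(b-1)W,\dots,bW-1\}$. Set the other $\theta_j$ to zero. This is always a valid urn. For $i\in I_b$, the number $k\pi_i$ equals $\one\{\theta_b=i\}$ plus a known constant, and only $X_b$ carries information about it. Its Bayes absolute error is therefore
\[
\sum_x\min\big\{\PP[\theta_b=i,X_b=x],\ \PP[\theta_b\ne i,X_b=x]\big\}.
\]
Suppose $x$ and $x+1$ both lie in $I_b$. For each of $i=x$ and $i=x+1$, the $x$th term is at least
\[
\frac1W\min\{P_{xx},P_{x+1,x}\}=\frac{p^x}W\min\{1,(x+1)\bar p\}\ge\frac{x+1}W\cdot\frac{\bar p\,p^{BW}}{1+BW\bar p}.
\]
Over all $b$, the values $x+1$ run through the integers in $[1,BW]$ that are not multiples of $W$. Their sum is $B^2W(W-1)/2$. Add the contributions of both choices of $i$ and divide by $2k$.
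\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bohr}]
Define $\tau\in(0,\pi)$ by $\cos^2(\tau/2)=1/s$. Modulo $2\pi$, the set where $s\sin^2(\omega/2)\ge1$ is $I=[\pi-\tau,\pi+\tau]$. Let
\[
E=\{a\in\cR:\cF a=0\text{ on }I\}.
\]
This subspace is invariant under shifts. Choose a smooth, even, $2\pi$-periodic real function $\zeta$ that is one on $I$ and zero near the origin. Define $v^0\in\cR$ by $\cF v^0(\omega)=\zeta(\omega)/(e^{\ii\omega}-1)$. Since $\cF(\nabla v)=(e^{\ii\omega}-1)\cF v$, every $v\in v^0+E$ satisfies $e_0-\nabla v\in E$. It remains to show that the $\ell_1$ distance from $v^0$ to $E$ is at most $s/2$.

\emph{Duality.} By the Hahn--Banach theorem, this distance equals $\langle Y,v^0\rangle$ for some real sequence $Y$ that annihilates $E$ and has $\|Y\|_\infty\le1$. Put $V_n=\sum_jv^0_jY_{n+j}$, so that the distance is $V_0$. The sequence $V$ is bounded and annihilates $E$. Because $e_0-\nabla v^0\in E$,
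\begin{equation}\label{eq:lip}
|V_{n+1}-V_n|=\Big|\sum_j(\nabla v^0)_jY_{n+j}\Big|=|Y_n|\le1 .
\end{equation}

\emph{Interpolation.} The sequence $z_n=(-1)^nV_n$ annihilates every $a\in\cR$ with $\cF a=0$ on $[-\tau,\tau]$. So the periodic distribution $\cF z$ is supported in $[-\tau,\tau]+2\pi\Z$. Let $h$ be a real even Schwartz function whose Fourier transform is one on $[-\tau,\tau]$ and is supported in $(-\pi,\pi)$. Put
\[
Z(x)=\sum_nz_nh(x-n).
\]
By Poisson summation, $\cF(h|_{\Z}-e_0)$ vanishes on $[-\tau,\tau]$, so $Z(n)=z_n$ for all $n\in\Z$. The function $Z$ is real and bounded on $\R$, and its Fourier transform is supported in $[-\tau,\tau]$. By the Paley--Wiener--Schwartz theorem, it is entire of exponential type at most $\tau$.

\emph{Comparison with a cosine.} The inequality of Duffin and Schaeffer \cite{DS} states that such a function satisfies
\[
Z'(x)^2+\tau^2Z(x)^2\le\tau^2A^2\quad(x\in\R),\qquad A=\sup_\R|Z| .
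\]
Hence $\arccos(Z/A')$ is $\tau$-Lipschitz for every $A'>A$. We may assume $A>0$ and, after a change of sign, $\sup Z=A$. Given $\eta\in(0,1/s)$, choose $A'>A$ and $x\in\R$ with $\arccos(Z(x)/A')\le\eta$. Write $x=n+t$ with $n\in\Z$ and $0\le t<1$. Then
\[
Z(n)\ge A'\big(\cos(\tau t)-\eta\big),\qquad Z(n+1)\ge A'\big(\cos(\tau(1-t))-\eta\big).
\]
Moreover,
\[
\cos(\tau t)+\cos(\tau(1-t))=2\cos\tfrac\tau2\,\cos\big(\tau(t-\tfrac12)\big)\ge2\cos^2\tfrac\tau2=\frac2s .
\]
By \eqref{eq:lip}, $1\ge|Z(n)+Z(n+1)|\ge2A(1/s-\eta)$. Letting $\eta\to0$ gives $|V_0|\le A\le s/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bohr} H.~Bohr. Ein allgemeiner Satz \"uber die Integration eines trigonometrischen Polynoms. \emph{Prace Matematyczno-Fizyczne} 43, 1935.

\bibitem{BGA} C.~Butucea, M.~Gu\c{t}\u{a} and L.~Artiles. Minimax and adaptive estimation of the Wigner function in quantum homodyne tomography with noisy data. \emph{Annals of Statistics} 35, 2007.

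\bibitem{DS} R.~J.~Duffin and A.~C.~Schaeffer. Some inequalities concerning functions of exponential type. \emph{Bulletin of the American Mathematical Society} 43:554--556, 1937.

\bibitem{HJW} Y.~Han, J.~Jiao and T.~Weissman. Local moment matching: a unified methodology for symmetric functional estimation and distribution estimation under Wasserstein distance. \emph{Conference on Learning Theory}, PMLR 75:3189--3221, 2018.

\bibitem{JPW} S.~Jana, Y.~Polyanskiy and Y.~Wu. Extrapolating the profile of a finite population. \emph{Conference on Learning Theory}, PMLR 125:2011--2033, 2020. arXiv:2005.10561.

\bibitem{KV} A.~B.~J.~Kuijlaars and W.~Van Assche. The asymptotic zero distribution of orthogonal polynomials with varying recurrence coefficients. \emph{Journal of Approximation Theory} 99, 1999.

\bibitem{PSW} Y.~Polyanskiy, A.~T.~Suresh and Y.~Wu. Sample complexity of population recovery. \emph{Conference on Learning Theory}, 2017. arXiv:1702.05574.

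\bibitem{PW} Y.~Polyanskiy and Y.~Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616, 2019.

\bibitem{Sze} G.~Szeg\H{o}. \emph{Orthogonal Polynomials}, 4th edition. American Mathematical Society, 1975.

\bibitem{Tsy} A.~B.~Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem{VV} G.~Valiant and P.~Valiant. Estimating the unseen: improved estimators for entropy and other properties. \emph{Advances in Neural Information Processing Systems}, 2013.

\bibitem{Wol} J.~Wolfowitz. The minimum distance method. \emph{Annals of Mathematical Statistics} 28, 1957.

\bibitem{WY} Y.~Wu and P.~Yang. Sample complexity of the distinct elements problem. \emph{Mathematical Statistics and Learning} 1, 2018. arXiv:1612.03375.

\end{thebibliography}

\end{document}
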